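\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Eigenvalues of Polynomials in Positive Definite Letters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The linear combinations of words in positive definite letters that have
only real, or only nonnegative, eigenvalues are determined. The eigenvalues
of $f$ are always nonnegative exactly when $f=s^{-1}t$, in which $s$ and $t$
are weighted sums of squares. If $f$ is homogeneous, it is then a product of
two such sums. This extends the sum of squares theorems of Helton and of
Helton, Klep, and McCullough to polynomials that are not symmetric, and its
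one-term case is the eigenvalue form of the Hillar--Johnson conjecture. We
also describe all polynomials whose eigenvalues fill no disk, and we prove
the conjecture of Hillar and Johnson on words with arbitrary real exponents.
\end{abstract}

\maketitle

\section{Introduction}
A \textit{polynomial} will mean a finite complex linear combination of words
in noncommuting letters $x_1,\ldots,x_g$. When there are two letters, we call
them $A$ and $B$, so that $BA^2+BA+A$ is a polynomial of degree 3. A
polynomial is \textit{real} if its coefficients are real and
\textit{homogeneous} if all of its words have one length. The
\textit{adjoint} $f^*$ is obtained by reversing each word of $f$ and
conjugating each coefficient, and $f$ is \textit{symmetric} if $f^*=f$.
Substituting a tuple $X=(X_1,\ldots,X_g)$ of $n$-by-$n$ matrices gives a
matrix $f(X)$, and $f^*(X)=f(X)^*$ when the $X_j$ are Hermitian. We are
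interested in what can be said about the eigenvalues of $f(X)$ for all
positive definite letters of all sizes.

The subject grew out of Lieb's questions about the sums of words that occur
in $(A+tB)^m$. These came from the conjecture of Bessis, Moussa, and Villani
\cite{BMV}, since proved by Stahl \cite{St}. Three questions about
eigenvalues arise.

\textit{Question} 1. Which words have only positive eigenvalues for all
positive definite letters?

Hillar and Johnson \cite{HJ1} called a word \textit{nearly symmetric} if it
is a product of two symmetric words (one of which may be empty). They showed
that such a word has positive eigenvalues, found that $ABA^2B^2$ can have
negative trace, and conjectured that only the nearly symmetric words always
have positive trace. Garbe and Wei \cite{GW} recently proved this, together
with the corresponding statement for eigenvalues.

\textit{Question} 2. Which symmetric polynomials have only nonnegative
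eigenvalues?

For symmetric letters, the answer is the sums of squares, by the theorems of
Helton \cite{H} and McCullough \cite{M}. For positive definite letters, it is
the weighted sums of squares described below \cite{HKM}. Both questions are
special cases of a third.

\textit{Question} 3. Which polynomials have only real, or only nonnegative,
eigenvalues for all positive definite letters?

As Garbe and Wei point out, the sum of squares theorems do not reach
polynomials that are not symmetric, while their own argument is a
graph-theoretic one about a single word. We know of no earlier answer to
Question 3, and our purpose is to give a complete one. We do not treat the
trace, which for sums of words admits no comparable description by sums of
squares (see the discussion in \cite{GW}).

Call a real polynomial \textit{positive} if it is a sum of terms of the forms
$u^*u$ and $u^*x_ju$, with $u$ real. The answer to Question 2 is then the
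following. It is the convex Positivstellensatz \cite{HKM} for the monic
pencil $\mathrm{diag}(1+y_1,\ldots,1+y_g)$, with $x_j=1+y_j$.

\begin{lem}\label{hkm}
A real symmetric polynomial is positive semidefinite for all real positive
definite letters if and only if it is positive.
\end{lem}

A single matrix is diagonalizable with positive eigenvalues exactly when it
is a product of two positive definite matrices \cite{HJ1}. Our main result
says that if a polynomial always has nonnegative eigenvalues, then two such
factors are given, wherever the denominator is invertible, by one formula
that works in every size.

\begin{thm}\label{main}
Let $f$ be a real polynomial.
\begin{itemize}
\item[(a)] $f$ has only real eigenvalues for all real positive definite
letters if and only if there is a nonzero positive polynomial $s$ such that
$sf$ is symmetric.
\item[(b)] $f$ has only nonnegative eigenvalues for all real positive
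definite letters if and only if there is a nonzero positive polynomial $s$
such that $sf$ is positive.
\end{itemize}
\end{thm}

For example, if $f=BA^2+BA+A$ and $s=A^2+A$, then $sf=sBs+A^3+A^2$ is
positive. The denominator cannot be avoided, because this $f$ is not a
product $uv$ of two symmetric polynomials. To see this, note that one factor
would be free of $B$. If it is $u$, then $u$ is constant, since the terms of
$f$ that contain $B$ begin with $B$; but $f$ is not symmetric. If it is $v$,
then the part of $u$ containing $B$ is $B$ times a polynomial in $A$, and
symmetry makes it a multiple of $B$. Then $v$ is a multiple of $A^2+A$,
which does not divide $A$.

It costs nothing to allow more general letters. An \textit{admissible family}
$\D$ consists, for each $n\geq 1$, of a nonempty open semialgebraic set
$\D_n$ of $g$-tuples of $n$-by-$n$ Hermitian matrices, with two closure
properties:

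\begin{itemize}
\item
\textit{Direct sums}. If $X$ and $Y$ are in $\D$, so is $X\oplus Y$.

\item
\textit{Compressions}. If $X$ is in $\D$ and $V^*V=I$, then
$(V^*X_1V,\ldots,V^*X_gV)$ is in $\D$.
\end{itemize}

The positive definite tuples form such a family, as do all Hermitian tuples,
and as does any \textit{ball} $\{X:\|X_j-c_jI\|<\varepsilon\mbox{ for all }j\}$
with real $c_j$. A \textit{symmetrizer} of $f$ on $\D$ is a nonzero symmetric
polynomial $s$ that is positive semidefinite on $\D$ and satisfies $sf=f^*s$.

We need three published results. A nonconstant polynomial is
\textit{irreducible} if it is not a product of two nonconstant polynomials.
Part (a) below is due to Helton, Klep, and Vol\v{c}i\v{c} \cite{HKV1,HKV2},
and parts (b) and (c) are due to Vol\v{c}i\v{c} \cite{V}.

\begin{lem}\label{known}
Let $f$ and $f'$ be nonconstant polynomials.
\begin{itemize}
\item[(a)] If $f$ is irreducible, then for all large $n$, $\det f(X)$ is an
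irreducible polynomial in the entries of the $n$-by-$n$ complex tuple $X$.
\item[(b)] We may write $f=p(h)$, in which $p$ is a polynomial in one
variable and $h-\mu$ is irreducible for all but finitely many $\mu\in\C$.
\item[(c)] If $f(X)$ and $f'(X)$ have the same eigenvalues for all complex
tuples of all sizes, then $af=f'a$ for some polynomial $a\neq 0$.
\end{itemize}
\end{lem}

Factoring into irreducibles, we see from (a) that if $w\neq 0$ is any
polynomial, then $\det w(X)$ is not identically zero for large $n$. A
polynomial function that vanishes on an open set of Hermitian tuples vanishes
on all complex tuples. Hence, for large $n$, $w(X)$ is invertible on a dense
subset of $\D_n$. This gives the easy half of our results.

\begin{lem}\label{easy}
If $f$ has a symmetrizer $s$ on $\D$, then $f$ has only real eigenvalues on
$\D$. They are all nonnegative if and only if $sf$ is positive semidefinite
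on $\D$.
\end{lem}

\begin{proof}
Put $t=sf$, which is symmetric. For large $n$, $s(X)$ is positive definite on
a dense subset of $\D_n$. There, $f(X)$ is similar to
$s(X)^{-1/2}t(X)s(X)^{-1/2}$, which is Hermitian and congruent to $t(X)$.
Both assertions follow on $\D_n$ by continuity, and for small $n$ by taking
direct sums.
\end{proof}

We shall also use a standard way of reducing the size of the letters.

\begin{lem}\label{compress}
Let $\mathcal{W}$ be a finite set of words that contains every terminal
segment of each of its members, including the empty word. Given $X$ in $\D$
and a vector $v\neq 0$, let $Y$ be the compression of $X$ to the span of the
vectors $w(X)v$, $w\in\mathcal{W}$. Then $w(Y)v=w(X)v$ for all
$w\in\mathcal{W}$.
\end{lem}

\begin{proof}
Induct on the length. If $w=x_jw'$ and $P$ is the orthogonal projection onto
the span, then $w(Y)v=PX_jw'(X)v=w(X)v$.
\end{proof}

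A Hermitian tuple $X=R+iS$ gives rise to a tuple $X\oplus\overline{X}$ that
is unitarily similar to the real symmetric tuple
$\left[\begin{smallmatrix}R&-S\\ S&R\end{smallmatrix}\right]$. Thus any
eigenvalue that occurs for Hermitian positive definite letters also occurs
for real ones of twice the size. With Lemma \ref{compress}, this shows that
the eigenvalues of $f$ in all sizes already occur for real letters of size at
most $2N$, in which $N$ counts the terminal segments of the words of $f$. No
one size serves for all $f$. Indeed, if a real polynomial $w\neq 0$ vanishes
on all $n$-by-$n$ matrices, then so does $w^*(AB-BA)w$, yet this polynomial
is skew-symmetric and has nonzero imaginary eigenvalues in larger sizes.

Theorem \ref{main} is one of several results that come from the same
argument. We list the others before turning to proofs.

1. Suppose only that the eigenvalues of $f$ on an admissible family fill no
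open disk. Then $f$ is a polynomial in one variable applied to a polynomial
that has a symmetrizer. This is Theorem \ref{general} below, and Theorem
\ref{main} follows from it.

2. For homogeneous polynomials, such as those in Lieb's questions, no
denominator is needed. The eigenvalues are always nonnegative exactly when
the polynomial is a product of two positive ones. Thus the description
proposed by Hillar and Johnson for a word is correct for every linear
combination of words of one length. This is Theorem \ref{homog}.

3. A word that has only real eigenvalues on some ball, however small, is
nearly symmetric. This is Corollary \ref{words}, which contains the answer to
Question 1 found in \cite{GW}.

4. Words with arbitrary real exponents were studied in \cite{HJ2,HJS}, and it
was conjectured \cite[Conjecture 1.3]{HJ2} that the nearly symmetric ones are
again the only ones with positive eigenvalues. This is Theorem \ref{gwords}.

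The plan of the proof is as follows. We first find a symmetric $q$ with
$qh=h^*q$, with $h$ as in Lemma \ref{known}(b). Each eigenvector $v$ of
$h(X)$ then carries the sign of $v^*q(X)v$. We show that this sign
essentially depends on the eigenvalue alone, and not on $X$, because two
equal eigenvalues of opposite signs can be coupled so as to leave the real
axis. A polynomial in $h$ then corrects all of the signs at once.

For the next three lemmas, fix an admissible family $\D$ and a polynomial $h$
of degree $d\geq 1$, without constant term, such that $h-\mu_0$ is
irreducible for some $\mu_0\in\C$. Let $h_d$ be the part of $h$ of degree
$d$. For $n$-by-$n$ complex tuples $X$, put
$$
\chi_n(X,\mu)=\det(h(X)-\mu I),\qquad
\mathcal{Z}_n(\mu)=\{X:\chi_n(X,\mu)=0\}.
$$
Choose $n_0\geq 2$ so that, for $n\geq n_0$, $\chi_n(\cdot,\mu_0)$ is
irreducible and $\det h_d(X)$ is not identically zero. For these $n$ and
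every $\mu$, the polynomial $\chi_n(\cdot,\mu)$ has degree $nd$ and leading
form $\det h_d(X)$.

A simple eigenvalue $\mu$ of $h(X)$, $X\in\D_n$, continues to a real analytic
function of the nearby Hermitian tuples, which we call its \textit{branch}.
The pair $(X,\mu)$ is \textit{regular} if $n\geq n_0$, $\mu$ is simple, and
its branch has nonzero differential at $X$. The tuple $X$ is
\textit{generic} if it forms a regular pair with each eigenvalue of $h(X)$.

\begin{lem}\label{regular}
\mbox{}
\begin{itemize}
\item[(a)] There is a countable set $E\subset\C$ such that
$\chi_n(\cdot,\mu)$ is irreducible whenever $n\geq n_0$ and $\mu\notin E$.
\item[(b)] For $n\geq n_0$, the generic tuples are dense in $\D_n$.
\item[(c)] If $(X,\mu)$ is regular of size $n$ and $N\geq n+n_0$, then
$(X\oplus Y,\mu)$ is regular for some $Y\in\D_{N-n}$.
\item[(d)] Suppose that the eigenvalues of $h$ on $\D$ fill no disk and that
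$(X,\mu)$ is regular of size $n$. Then the branch maps arbitrarily small
neighborhoods $U$ of $X$ onto smooth arcs. For each $\nu\notin E$ on such an
arc, the points of $U$ at which the branch equals $\nu$ are Zariski dense in
$\mathcal{Z}_n(\nu)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The reducible polynomials form a Zariski closed subset of the polynomials
of degree exactly $nd$. So, for each $n\geq n_0$, the set of $\mu$ for which
$\chi_n(\cdot,\mu)$ is reducible is Zariski closed in $\C$. It omits $\mu_0$
and is therefore finite.

(b) The leading form of $\chi_n$ in $X$ does not involve $\mu$, so neither
does that of any factor of $\chi_n$. A nontrivial factorization of $\chi_n$
would thus remain nontrivial at $\mu=\mu_0$. Hence $\chi_n$ is irreducible,
its discriminant in $\mu$ is not zero, and $h(X)$ has distinct eigenvalues on
a dense open subset of $\D_n$. No branch is constant on an open set, since no
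$\chi_n(\cdot,\mu)$ vanishes identically. Near a point of this subset, each
of the $n$ branches therefore has nonzero differential on a dense open set.

(c) Choose $Y\in\D_{N-n}$ with $\chi_{N-n}(Y,\mu)\neq 0$. Then $\mu$ is a
simple eigenvalue of $h(X\oplus Y)$, and its branch restricts to the old one
when only $X$ is varied.

(d) As a map into $\C=\R^2$, the branch never has rank 2, for its image would
then contain a disk. So it has constant rank 1 near $X$. By the constant rank
theorem, the image is locally an arc, and the fibers are smooth real
hypersurfaces, of dimension $gn^2-1$. The Hermitian tuples are a real form of
the complex tuples, and a complex variety of dimension $k$ meets a real form
in a set of real dimension at most $k$. The Zariski closure of the fiber over
$\nu$ thus has dimension at least $gn^2-1$. It lies in the irreducible
hypersurface $\mathcal{Z}_n(\nu)$ and so equals it.
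\end{proof}

\begin{lem}\label{line}
Suppose that the eigenvalues of $h$ on $\D$ fill no disk. Then, after
multiplying $h$ by a scalar of modulus $1$, $h$ has only real eigenvalues on
$\D$, and $qh=h^*q$ for some symmetric polynomial $q\neq 0$.
\end{lem}

\begin{proof}
Let $(X_0,\mu)$ be a regular pair of size $n$ with $\mu\neq 0$; such pairs
exist by Lemma \ref{regular}(b). Take an arc $\gamma$ through $\mu$ as in
Lemma \ref{regular}(d), small enough to avoid 0, and let
$\nu\in\gamma\setminus E$. If $X$ is Hermitian and $\nu$ is an eigenvalue of
$h(X)$, then $\overline{\nu}$ is an eigenvalue of $h^*(X)$. By Zariski
density, $\det(h^*(X)-\overline{\nu}I)$ vanishes on all of
$\mathcal{Z}_n(\nu)$. It has degree at most $nd$, and $\chi_n(\cdot,\nu)$ is
irreducible of degree $nd$, so
\begin{equation}\label{eq1}
\det(h^*(X)-\overline{\nu}I)=c\,\det(h(X)-\nu I)
\end{equation}
for all complex $X$. Comparing the forms of degree $nd$ gives
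$\det h_d^*(X)=c\det h_d(X)$, so $c$ does not depend on $\nu$. By continuity,
(\ref{eq1}) holds for all $\nu\in\gamma$.

Setting $X=0$ in (\ref{eq1}) gives $(\overline{\nu}/\nu)^n=c$. Thus
$\overline{\nu}/\nu$ is constant on $\gamma$, equal to
$\zeta=\overline{\mu}/\mu$, and $c=\zeta^n$. Now (\ref{eq1}) reads
$$
\det(h^*(X)-\zeta\nu I)=\det(\zeta h(X)-\zeta\nu I)
$$
for infinitely many $\nu$. Hence $h^*(X)$ and $\zeta h(X)$ have the same
characteristic polynomial for all complex tuples of size $n$. By Lemma
\ref{regular}(c), the same is true, with the same $\zeta$, in every large
size $N$. It is then true in all sizes, as we see by taking direct sums with
zero tuples.

In particular, $\det h_d^*(X)=\zeta^N\det h_d(X)$ in every large size $N$.
Comparing two consecutive sizes shows that $\zeta$ does not depend on the
pair $(X_0,\mu)$. So all eigenvalues that belong to regular pairs lie on one
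line $\omega\R$, with $|\omega|=1$ and $\overline{\omega}=\zeta\omega$. By
Lemma \ref{regular}(b), continuity, and direct sums, all eigenvalues of $h$
on $\D$ lie on this line.

Replace $h$ by $\overline{\omega}h$. Its eigenvalues on $\D$ are now real,
and $h(X)$ and $h^*(X)$ have the same characteristic polynomial for every
complex tuple. Lemma \ref{known}(c) gives $a\neq 0$ with $ah=h^*a$. Taking
adjoints gives $a^*h=h^*a^*$. At least one of $a+a^*$ and $i(a-a^*)$ is
nonzero, and we take it for $q$.
\end{proof}

Now suppose that $h$ and $q$ are as in the conclusion of Lemma \ref{line}. If
$X$ is in $\D$ and $h(X)v=\mu v$, then
\begin{equation}\label{eq2}
v^*q(X)h(X)=v^*h(X)^*q(X)=\mu\,v^*q(X).
\end{equation}
It follows that eigenvectors for distinct eigenvalues are orthogonal with
respect to the Hermitian form $q(X)$. Define two sets of real numbers by
$$
S_{\pm}=\{\mu\;|\;h(X)v=\mu v\mbox{ and }\pm v^*q(X)v>0
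\mbox{ for some $X$ in $\D$ and some $v$}\}.
$$
The next lemma is the central step.

\begin{lem}\label{signs}
Each of $S_+$ and $S_-$ is a finite union of points and intervals, and
$S_+\cap S_-$ is finite.
\end{lem}

\begin{proof}
Apply Lemma \ref{compress} to the set of all words of length at most
$\max(d,\deg q)$. It shows that only tuples of bounded size are needed in the
definition of $S_{\pm}$. These sets are therefore semialgebraic, by the
Tarski--Seidenberg theorem, and this is the first assertion.

Let $T_{\pm}\subseteq S_{\pm}$ be defined in the same way, but using only
regular pairs $(X,\mu)$. The sets $T_{\pm}$ are open, since the branch of a
regular pair is a submersion into $\R$ and the sign persists nearby.

We claim that $S_+$ lies in the closure of $T_+$. Let $X$, $v$, and $\mu$ be
as in the definition of $S_+$. After taking a direct sum, we may suppose that
the size is at least $n_0$. Choose generic tuples $X^{(k)}\to X$, and choose
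a small circle about $\mu$ that neither meets nor encloses another eigenvalue
of $h(X)$. Let $P_k$ be the spectral projection of $h(X^{(k)})$ for the
eigenvalues inside the circle. Then $P_kv\to v$, so the form $q(X^{(k)})$ is
positive on $P_kv$ for large $k$. But $P_kv$ is a sum of eigenvectors that
are orthogonal for this form, so the form is positive on one of them. Its
eigenvalue is a point of $T_+$ inside the circle, which proves the claim.
Likewise, $S_-$ lies in the closure of $T_-$.

If $S_+\cap S_-$ were infinite, it would contain an open interval. The open
sets $T_+$ and $T_-$ would both be dense in this interval, so their
intersection would contain an interval, and hence a point $\mu\notin E$. We
show that this is impossible.

Let $(X,\mu)$ and $(X',\mu)$ be regular pairs with signs $+$ and $-$. By
Lemma \ref{regular}(c), we may suppose that they have the same size $n$. Let
$\mathcal{H}$ and $\mathcal{H}'$ be the sets of tuples near $X$ and $X'$,
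respectively, at which the branch equals $\mu$. By Lemma \ref{regular}(d),
each is Zariski dense in $\mathcal{Z}_n(\mu)$. Fix $Y\in\mathcal{H}$ and
$Y'\in\mathcal{H}'$. Then $\mu$ is a simple eigenvalue of $h(Y)$ and of
$h(Y')$, with eigenvectors $v$ and $v'$ that we may scale so that
$$
v^*q(Y)v=1\quad\mbox{and}\quad v'^*q(Y')v'=-1.
$$
By (\ref{eq2}), $\xi=v^*q(Y)$ and $\xi'=-v'^*q(Y')$ are left eigenvectors,
and $\xi v=\xi'v'=1$.

For an arbitrary tuple $Z$ of $n$-by-$n$ complex matrices, define
$\Delta(Y,Y',Z)$ by
$$
h\left(\left[\begin{array}{@{}cc@{}}Y&Z\\0&Y'\end{array}\right]\right)=
\left[\begin{array}{@{}cc@{}}h(Y)&\Delta(Y,Y',Z)\\0&h(Y')\end{array}\right].
$$
This is a polynomial function of its three arguments, linear in $Z$, and
$\Delta(Y,Y,Z)$ is the derivative of $h$ at $Y$ in the direction $Z$. For
small real $\tau$, the tuple
$$
X(\tau)=\left[\begin{array}{@{}cc@{}}Y&\tau Z\\ \tau Z^*&Y'\end{array}\right]
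$$
lies in $\D_{2n}$. Write $H(\tau)=h(X(\tau))$ and $Q(\tau)=q(X(\tau))$, and
let a dot denote the derivative at $\tau=0$. Then
$$
\dot{H}=\left[\begin{array}{@{}cc@{}}0&\Delta(Y,Y',Z)\\
\Delta(Y',Y,Z^*)&0\end{array}\right].
$$
The number $\mu$ is a semisimple double eigenvalue of $H(0)$. By first-order
perturbation theory \cite[Chapter II, \S 2.3]{K}, the two eigenvalues of
$H(\tau)$ near $\mu$ are $\mu+\tau\kappa+o(\tau)$, in which $\kappa$ runs
over the eigenvalues of
$$
\left[\begin{array}{@{}cc@{}}0&\alpha\\ \beta&0\end{array}\right],\qquad
\alpha=\xi\,\Delta(Y,Y',Z)\,v',\quad \beta=\xi'\Delta(Y',Y,Z^*)\,v.
$$
Since $qh=h^*q$, the matrix $Q(\tau)(H(\tau)-\mu I)$ is Hermitian, and so is
its derivative
$$
G=\dot{Q}\,(H(0)-\mu I)+Q(0)\dot{H}.
$$
The vectors $e=v\oplus 0$ and $e'=0\oplus v'$ are annihilated by
$H(0)-\mu I$. Therefore $e^*Ge'=\alpha$ and $e'^*Ge=-\beta$, which gives
$\beta=-\overline{\alpha}$ and $\kappa=\pm i|\alpha|$. As $H(\tau)$ has only
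real eigenvalues, we conclude that $\alpha=0$.

The adjugate of $h(Y)-\mu I$ is a nonzero multiple of $v\xi$, and similarly
for $Y'$. So we have shown that
\begin{equation}\label{eq3}
\mathrm{adj}(h(Y)-\mu I)\;\Delta(Y,Y',Z)\;\mathrm{adj}(h(Y')-\mu I)=0
\end{equation}
for all $Y\in\mathcal{H}$, $Y'\in\mathcal{H}'$, and $Z$. This is a polynomial
identity in $Y'$, so it persists for all $Y'\in\mathcal{Z}_n(\mu)$. In
particular, we may take $Y=Y'=X$. Then (\ref{eq3}) says that
$\xi\,\Delta(X,X,Z)\,v=0$ for every $Z$. For Hermitian $Z$, this number is
the derivative of the branch at $X$ in the direction $Z$. That contradicts
the regularity of $(X,\mu)$.
\end{proof}

We can now prove the general form of our result.

\begin{thm}\label{general}
Let $\D$ be an admissible family and $f$ a nonconstant polynomial. The
eigenvalues of $f$ on $\D$ fill no open disk if and only if $f=p(h)$, in
which $p$ is a polynomial in one variable and $h$ has a symmetrizer on $\D$.
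They are all real if and only if $f$ itself has a symmetrizer on $\D$.
\end{thm}

\begin{proof}
Both conditions are sufficient by Lemma \ref{easy}; in the first case, the
eigenvalues of $f$ lie on the curve $p(\R)$.

Suppose that the eigenvalues of $f$ fill no disk. Write $f=p(h)$ as in Lemma
\ref{known}(b), absorbing the constant term of $h$ into $p$. Since $p$ is an
open map, the eigenvalues of $h$ fill no disk. After rescaling $h$ and
adjusting $p$, we have the conclusion of Lemma \ref{line}.

By Lemma \ref{signs}, there are finitely many real numbers $c_i$ such that
each open interval complementary to them meets at most one of $S_+$ and
$S_-$. Choosing a sign and exponents $m_i\in\{1,2\}$ suitably, we obtain a
real polynomial $r(\mu)=\pm\prod_i(\mu-c_i)^{m_i}$ that is nonnegative on
$S_+$ and nonpositive on $S_-$. Put
$$
s=q\,r(h).
$$
Then $s\neq 0$, $s^*=r(h^*)q=s$, and $sh=h^*s$. If $X$ is generic, $h(X)$
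has a basis of eigenvectors $v_1,\ldots,v_n$ with distinct real eigenvalues
$\mu_1,\ldots,\mu_n$, and
$$
v_i^*s(X)v_j=r(\mu_j)\,v_i^*q(X)v_j.
$$
This is zero for $i\neq j$ and, by the choice of $r$, nonnegative for $i=j$.
So $s(X)$ is positive semidefinite. By Lemma \ref{regular}(b), continuity,
and direct sums, the same is true throughout $\D$. Thus $s$ is a symmetrizer
of $h$.

Finally, suppose that the eigenvalues of $f$ are real. Those of $h$ include a
real interval, namely, the image of the branch of a regular pair. The
polynomial $p$ is real on this interval and so has real coefficients. Hence
$sf=s\,p(h)=p(h^*)s=f^*s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\D$ be the family of Hermitian positive definite tuples. A positive
polynomial is positive semidefinite on $\D$, so both conditions are
sufficient by Lemma \ref{easy}.

For necessity, we may assume that $f$ is not constant. We observed above that
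the hypothesis on real letters passes to $\D$. By Theorem \ref{general}, $f$
has a symmetrizer $s_0$ on $\D$. Let $s_1$ be obtained from $s_0$ by
conjugating its coefficients. Then $s_1f=f^*s_1$, because $f$ is real, and
$s_1(X)$ is the entrywise conjugate of $s_0(\overline{X})$, which is positive
semidefinite. Therefore $s=s_0+s_1$ is a real symmetrizer; it is nonzero
because $s(X)\geq s_0(X)\geq 0$ on $\D$. By Lemma \ref{hkm}, $s$ is positive.
In case (b), $sf$ is positive semidefinite on $\D$ by Lemma \ref{easy}, and
so it is positive as well.
\end{proof}

The same proof applies to other kinds of letters. For real symmetric letters,
take $\D$ to be all Hermitian tuples. For arbitrary real square letters and
their transposes, pass to complex letters and their adjoints, and write each
as $x+iy$ with $x$ and $y$ Hermitian. In both cases, Theorem \ref{main} holds
with ``positive'' meaning a sum of terms $u^*u$, by \cite{H,M}.

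To remove the denominator in the homogeneous case, we need the analog for
polynomials of a familiar fact about conjugate words.

\begin{lem}\label{split}
Let $f$ be homogeneous of degree $d\geq 1$, and let $s\neq 0$ be homogeneous
and symmetric with $sf=f^*s$. Then $f=uv$ and $s=vf^k$ for some $k\geq 0$ and
some symmetric homogeneous $u$ and $v$, which are real if $f$ and $s$ are.
\end{lem}

\begin{proof}
Suppose that $ab=a'b'$, with all four factors homogeneous and nonzero and
$\deg b\geq\deg b'$. Choose a word $w$ that occurs in $a$, and collect on
each side the terms that begin with $w$. Since $\deg a'\geq\deg a$, we find
that $b=mb'$ for a homogeneous $m$. Canceling $b'$ then gives $a'=am$.

If $\deg s\geq d$, apply this to $f^*\cdot s=s\cdot f$ to obtain
$s=mf=f^*m$. Also $s=s^*=f^*m^*$, so $m$ is symmetric, and we may replace $s$
by $m$ and use induction. If $\deg s<d$, apply it to $s\cdot f=f^*\cdot s$ to
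obtain $f=ms$ and $f^*=sm$. Also $f^*=sm^*$, so $m$ is again symmetric, and
we take $u=m$ and $v=s$.
\end{proof}

\begin{thm}\label{homog}
Let $f$ be a real homogeneous polynomial of degree $d\geq 1$. Then $f$ has
only real eigenvalues for all real positive definite letters if and only if
it is a product of two real symmetric polynomials, at least one of which is
positive. It has only nonnegative eigenvalues if and only if it is a product
of two positive polynomials.
\end{thm}

\begin{proof}
If $f=uv$, with $u$ symmetric and $v$ positive, use $s=v$ in Theorem
\ref{main}. If it is $u$ that is positive, apply this to $vu$, which has the
same eigenvalues.

Conversely, take $s$ from Theorem \ref{main}(a), and replace it by its part
of highest degree $m$. We still have $sf=f^*s$, since $f$ is homogeneous. The
new $s$ is still positive semidefinite for positive definite letters, being
the limit of $\tau^{-m}s(\tau X)$ as $\tau\to\infty$. Write $f=uv$ and
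$s=vf^k$ as in Lemma \ref{split}, and note that
$$
vf^{2j}=(f^j)^*\,v\,f^j\quad\mbox{and}\quad
vf^{2j+1}=(vf^j)^*\,u\,(vf^j).
$$
In large sizes, $f^j$ and $vf^j$ are invertible on a dense set of tuples. So
$v$ (if $k$ is even) or $u$ (if $k$ is odd) is positive semidefinite for all
positive definite letters, and it is positive by Lemma \ref{hkm}. If the
eigenvalues of $f$ are nonnegative, then $sf=vf^{k+1}$ is also positive
semidefinite, by Lemma \ref{easy}, and the same argument shows that the other
factor is positive.
\end{proof}

In the last case, the eigenvalues are always strictly positive exactly when
the two factors are always positive definite.

\begin{cor}\label{words}
A word that has only real eigenvalues on some admissible family is nearly
symmetric.
\end{cor}

\begin{proof}
Apply Lemma \ref{split} to the part of highest degree of a symmetrizer. The
word is then a product of two symmetric homogeneous polynomials, and each of
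them must be a multiple of a single word.
\end{proof}

Because the family in Corollary \ref{words} may be a ball, we can also treat
real exponents of either sign. A \textit{generalized word} is a product of
real powers of $A$ and $B$. As before, it is symmetric if it equals its
reversal and nearly symmetric if it is a product of two symmetric ones. Near
symmetry is unaffected by cyclic permutation \cite{HJ2}, so it is enough to
consider the form below.

\begin{thm}\label{gwords}
Let $W=A^{p_1}B^{q_1}\cdots A^{p_k}B^{q_k}$, with nonzero real exponents. If
$W$ has only real eigenvalues for all real positive definite $A$ and $B$,
then $W$ is nearly symmetric. Consequently, a generalized word always has
positive eigenvalues if and only if it is nearly symmetric.
\end{thm}

\begin{proof}
Nearly symmetric generalized words have positive eigenvalues
\cite[Theorem 1.2]{HJ2}, so only the first assertion needs proof. As before,
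the hypothesis extends to Hermitian positive definite letters.

We first remove the negative exponents. Let $P_+$, $P_-$, $Q_+$, and $Q_-$
be the orthogonal projections of $\C^2$ onto the lines through $(1,0)$,
$(0,1)$, $(1,1)$, and $(1,-1)$. For positive definite $X_{\pm}$ and $Y_{\pm}$
and for $\tau>0$, put
$$
A=P_+\otimes\tau X_++P_-\otimes(\tau X_-)^{-1},\qquad
B=Q_+\otimes\tau Y_++Q_-\otimes(\tau Y_-)^{-1}.
$$
As $\tau\to\infty$, $\tau^{-|p|}A^p$ tends to $P_{\pm}\otimes X_{\pm}^{|p|}$,
with the sign of $p$, and similarly for $B$. So a positive multiple of $W$
tends to $L\otimes W_1$. Here $L$ has rank 1 and trace $\pm 2^{-k}$, and
$W_1$ comes from $W$ on replacing each $A^p$ by $X_{\pm}^{|p|}$ and each
$B^q$ by $Y_{\pm}^{|q|}$. Thus $W_1$ has only real eigenvalues. Its exponents
are positive, so this remains true for positive semidefinite letters.

Next we make different powers independent. Let $e_1,\ldots,e_m$ be the
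distinct exponents with which one of the four letters occurs in $W_1$, and
put $e_0=0$. Given Hermitian matrices $C_1,\ldots,C_m$ on $H=\C^n$, and with
$C_0=I$, the Vandermonde system
$$
\sum_{j=0}^m 2^{je_i}M_j=C_i,\qquad i=0,\ldots,m,
$$
has a unique solution, which is Hermitian. For a certain tuple of scalars
$C_i$, it is $M_j=I/(m+1)$. Hence all $M_j$ are positive definite when
$(C_1,\ldots,C_m)$ lies in a ball about that tuple, of radius independent of
$n$. The block column $V$ with entries $M_j^{1/2}$ is then an isometry, and
$V^*(\bigoplus_j2^jI)^{e_i}V=C_i$. In other words, there is a positive
definite matrix on a space $H\oplus K$ whose $e_i$th power compresses to
$C_i$ on $H$ for each $i$.

Do this for each of the four letters, with spaces $K_1,\ldots,K_4$, and
extend each letter by zero to $H\oplus K_1\oplus\cdots\oplus K_4$. Cyclically
adjacent factors of $W_1$ are powers of different letters, so the projection
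onto $H$ may be inserted between them. The nonzero eigenvalues of $W_1$ are
therefore those of an ordinary word $W_2$ in the matrices $C_i$, which has
one letter for each distinct power $A^p$ or $B^q$ in $W$. This word has only
real eigenvalues on a ball. By Corollary \ref{words}, it is nearly symmetric,
and hence so is $W$.
\end{proof}

We remark that the conditions of Theorem \ref{homog} can be checked by linear
algebra alone. For $0\leq k\leq d$, arrange the coefficients of $f$ in a
matrix whose rows are indexed by the first $k$ letters of a word and whose
columns are indexed by the rest. Then $f$ has a left factor of degree $k$
exactly when this matrix has rank 1, and the two factors are then unique up
to scalars. In an expression for a positive polynomial, the parts of highest
degree cannot cancel, since each is positive semidefinite. So a real
symmetric homogeneous polynomial of degree $2m$ is positive exactly when the
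coefficients of $w^*w'$, for words $w$ and $w'$ of length $m$, form a
positive semidefinite matrix. In degree $2m+1$, the same must hold for the
coefficients of $w^*x_jw'$, for each $j$.

As an illustration, each word with two $A$'s and two $B$'s has positive
eigenvalues. Up to reversal and interchange of the letters, there are seven
sums of two different such words, and Table \ref{tab1} shows that all three
kinds of behavior occur among them.

\begin{table}[ht]
\footnotesize
\caption{Sums of two words with two $A$'s and two $B$'s.}
\label{tab1}
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Polynomial\rule{0pt}{9pt}&Structure&Eigenvalues\\[1pt]
\hline
$ABBA+BAAB$\rule{0pt}{9pt}&Positive&Always positive\\[1pt]
\hline
$AABB+BBAA$\rule{0pt}{9pt}&Irreducible, symmetric, not positive&Real, can be negative\\[1pt]
\hline
$ABAB+BABA$\rule{0pt}{9pt}&Irreducible, symmetric, not positive&Real, can be negative\\[1pt]
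\hline
$AABB+ABBA$\rule{0pt}{9pt}&$A(ABB+BBA)$&Real, can be negative\\[1pt]
\hline
$AABB+ABAB$\rule{0pt}{9pt}&$A(AB+BA)B$&Can be nonreal\\[1pt]
\hline
$ABAB+ABBA$\rule{0pt}{9pt}&$AB(AB+BA)$&Can be nonreal\\[1pt]
\hline
$AABB+BABA$\rule{0pt}{9pt}&Irreducible, not symmetric&Can be nonreal\\[1pt]
\hline
\end{tabular}
\end{center}
\end{table}

For polynomials that are not homogeneous, we have not given a bound on the
degree of $s$. Nor does our proof cover sums in which inverses appear, since
Lemma \ref{known}(b) and (c) concern polynomials. Theorems \ref{main} and
\ref{gwords} suggest the following.

\begin{conj}
{\rm A noncommutative rational function that has only nonnegative eigenvalues
for all positive definite letters in its domain is a product of two
symmetric rational functions that are positive semidefinite for such
letters.}
\end{conj}

\section{Acknowledgment}
The principle that eigenvalues of opposite signs can collide and leave the
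real axis belongs to M.~G. Krein; see \cite{GLR}. Passing from the real
points of a determinantal hypersurface to its complex points follows the
methods of \cite{HKV1,HKV2,V}. Compression to the span of finitely many
vectors $w(X)v$ is standard in the work on sums of squares, and the dilation
in the proof of Theorem \ref{gwords} is Naimark's.

\end{document}
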